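\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[left=2.5cm, right=2.5cm, top=3cm]{geometry}
\usepackage[colorlinks, linkcolor={blue}, citecolor={magenta}]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Szpiro's conjecture and Vojta's inequality]{Szpiro's conjecture, Vojta's inequality, and the limit points of the modified Szpiro ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}


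\begin{abstract}
Szpiro's conjecture on the minimal discriminant is known to give the $ABC$ Conjecture only with exponent $6/5$, which is too weak for the usual arguments with Belyi maps. We show that over any number field it nevertheless implies Vojta's truncated height inequality on every curve, up to one sixth of the archimedean proximity function. It therefore yields effective Mordell and the expected density of squarefree values of polynomials. It also implies that, for each of the fifteen torsion subgroups $T$, every point of the interval $[l_T,6]$ conjectured by Barrios is a limit point of modified Szpiro ratios. For $T=C_1,C_2,C_2\times C_2$ we prove this last statement unconditionally.
\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E$ over a number field $K$, let $\Delta_E$ and $N_E$ be the absolute norms of its minimal discriminant and its conductor. \textit{Szpiro's conjecture over $K$} asserts that for each $\epsilon>0$,
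\begin{equation}\label{szpiro}
\Delta_E\leq c(K,\epsilon)\,N_E^{6+\epsilon}.
\end{equation}
When $K=\Q$, let $c_4$ and $c_6$ come from a global minimal model, and set
\[
H_E=\max\!\left\{|c_4^3|,c_6^2\right\}\qquad\text{and}\qquad \sigma_m(E)=\frac{\log H_E}{\log N_E}.
\]
The number $\sigma_m(E)$ is the \textit{modified Szpiro ratio}. Replacing $\Delta_E$ by $H_E$ in \eqref{szpiro} gives the modified Szpiro conjecture, which is equivalent to the $ABC$ Conjecture \cite{Oes}. The original conjecture does not see the archimedean size of the $j$-invariant, and it is only known to give $ABC$ with exponent $6/5$ in place of $1$; see \cite{Oes} and the recent account in \cite[\S4]{LM}.

This loss matters. Elkies \cite{Elk} deduced effective Mordell from $ABC$, Langevin \cite{Lan} and Granville \cite{Gra} deduced results on radicals and squarefree values of polynomials, and van Frankenhuysen \cite{vF} deduced Vojta's inequality for curves. These proofs apply $ABC$ to the values of a Belyi map, so any excess in the exponent is multiplied by the degree of that map. In this article, we show that the loss coming from Szpiro's conjecture can be made independent of the degree. Below, $n_D^{(1)}$ is the truncated counting function of a divisor $D$, and $m_D$ is its archimedean proximity function (see Section~\ref{notation}).

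\begin{mainthm}\label{Thm1}
Let $K$ be a number field. The following two statements are equivalent, and both follow from Szpiro's conjecture over $K$.

\textup{(a)} For each $\epsilon>0$, every elliptic curve $E/K$ satisfies
\[
\log\Delta_E\leq 6\log N_E+\epsilon\, h(j_E)+O_{K,\epsilon}(1).
\]

\textup{(b)} Let $X/K$ be a curve with canonical divisor $K_X$, let $D\geq0$ be a reduced divisor, and let $A$ be an ample divisor. For each $\epsilon>0$, every $P\in X(K)$ outside $D$ satisfies
\begin{equation}\label{vojta}
h_{K_X+D}(P)\leq n_D^{(1)}(P)+\tfrac16\, m_D(P)+\epsilon\, h_A(P)+O(1).
\end{equation}
If $c(K,\epsilon)$ in \eqref{szpiro} is computable, then so is the implied constant in \eqref{vojta}.
\end{mainthm}

\noindent Without the term $\frac16m_D$, statement (b) is Vojta's conjecture with truncated counting function for rational points on curves. That term vanishes when $D=0$, and it is bounded when $P$ stays away from $D$ at the archimedean places. This is enough for the following applications.

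\begin{maincor}\label{Cor2}
If Szpiro's conjecture holds over $K$ with a computable constant, then the $K$-rational points on any curve over $K$ of genus at least $2$ have effectively bounded height. If Szpiro's conjecture holds over $\Q$, then the following hold for each $\epsilon>0$.

\textup{(1)} Let $F\in\Z[x,y]$ be a form of degree $d$ without repeated linear factors. For coprime integers $a,b$ with $F(a,b)\neq0$ and $H=\max\{|a|,|b|\}$,
\[
\rad F(a,b)\gg_{F,\epsilon}H^{d-2-\epsilon}\left(\frac{|F(a,b)|}{H^d}\right)^{1/6}.
\]

\textup{(2)} Let $f\in\Z[x]$ be non-constant with distinct roots, and let $\omega_f(q)$ be its number of roots modulo~$q$. The positive integers $n$ with $f(n)$ squarefree have density $\prod_p\left(1-\omega_f(p^2)p^{-2}\right)$.

\textup{(3)} For all large $x$, there is a squarefree integer in $[x,x+x^\epsilon]$.
\end{maincor}

The proof of Theorem~\ref{Thm1} combines Elkies's argument with the family of elliptic curves behind the exponent $6/5$. In that family, approaching a cusp at an archimedean place costs an amount proportional to the width of the cusp, and a Belyi map multiplies widths by ramification indices. We avoid the cusps outside $D$ by an idea of Mochizuki \cite{Moc1}, \cite[Theorem 2.1]{Moc2}, who used noncritical Belyi maps to reduce Vojta's conjecture in bounded degree to compactly bounded sets. His maps already suffice when $m_D(P)$ is bounded, and in particular for the application to Mordell's conjecture. The cusps in $D$ cannot be avoided. The new ingredient, proven in Section~\ref{belyisec}, is that a noncritical Belyi map can be chosen with a \emph{simple} zero at every point of $D$. Theorem~\ref{Thm1} is then proven in Section~\ref{vojtasec}, and Corollary~\ref{Cor2} in Section~\ref{appsec}.

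In Section~\ref{limitsec}, we turn to the distribution of $\sigma_m$. For each group $T$ in Mazur's Torsion Theorem \cite{Maz}, let $L_T\subseteq\R$ be the set of limit points of
\[
R_T=\left\{\sigma_m(E)\mid E/\Q\text{ is an elliptic curve with }E(\Q)_{\tors}\cong T\right\}.
\]
Barrios \cite[Theorem 1]{Bar} proved the sharp bound $\sigma_m(E)>l_T$ whenever $T\hookrightarrow E(\Q)$, where $C_n$ is cyclic of order $n$ and
\[
{\renewcommand{\arraystretch}{1.2}\setlength{\arraycolsep}{.13cm}
\begin{array}{ccccccccc}\hline
T & C_{1} & C_{2} & C_{3},C_{2}\times C_{2} & C_{4} & C_{5},C_{6},C_{2}\times C_{4} & C_{7},C_{8},C_{2}\times C_{6} & C_{9},C_{10} & C_{12},C_{2}\times C_{8}\\\hline
l_{T} & 1 & 3/2 & 2 & 12/5 & 3 & 4 & 9/2 & 24/5\\\hline
\end{array}}
\]
He conjectured that $ABC$ implies $L_T=[l_T,6]$ \cite[Conjecture 3]{Bar}. Under $ABC$, the inclusion $L_T\subseteq[l_T,6]$ is immediate. The reverse inclusion needs only Szpiro's conjecture.

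\begin{mainthm}\label{Thm3}
If Szpiro's conjecture holds over $\Q$, then $[l_T,6]\subseteq L_T$ for all fifteen groups $T$.
\end{mainthm}

\noindent For three of the groups, no hypothesis is needed.

\begin{mainthm}\label{Thm4}
Let $T$ be $C_1$, $C_2$, or $C_2\times C_2$. Then $L_T$ is a closed interval, possibly unbounded, which has left endpoint $l_T$ and contains $[l_T,6]$.
\end{mainthm}

\noindent In particular, every number in $[1,6]$ is a limit point of modified Szpiro ratios. The analog for the quality of $ABC$ triples is open. There the expected interval is $[\frac13,1]$, while Browkin, Filaseta, Greaves, and Schinzel \cite{BFGS} obtained $[\frac13,\frac{15}{16}]$, and Greaves and Nitaj \cite{GN} obtained $[\frac13,\frac{36}{37}]$.

Lastly, we record where our results stop. We do not remove the term $\frac16m_D$ from \eqref{vojta}, so we do not prove that Szpiro's conjecture implies $ABC$. We also do not make Theorem~\ref{Thm3} unconditional for the other twelve groups.

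\subsection{Notation and terminology}\label{notation}

Curves are smooth, projective, and geometrically connected, and divisors on them are defined over $K$. A \textit{Belyi map} is a non-constant map to $\PP^1$ whose branch values lie in $\{0,1,\infty\}$.

Our reference for heights is \cite[Chapter 2]{BG}. For a finite place $v$ with residue field of size $q_v$, put $\|t\|_v=q_v^{-\ord_v t}$. For $v\mid\infty$, put $\|t\|_v=|t|_v^{[K_v:\R]}$. Then $h(t)=\sum_v\log\max\{1,\|t\|_v\}$. For an effective divisor $D$ on a curve $X$, choose nonnegative local heights $\lambda_{D,v}$, and for $P\in X(K)$ outside $D$ set
\[
m_D(P)=\sum_{v\mid\infty}\lambda_{D,v}(P),\qquad n_D(P)=\sum_{v\nmid\infty}\lambda_{D,v}(P),\qquad n_D^{(1)}(P)=\sum_{v\nmid\infty}\min\{\lambda_{D,v}(P),\log q_v\}.
\]
Thus $h_D=m_D+n_D+O(1)$. Up to $O(1)$, the functions $m_D$ and $n_D$ are additive in $D$, the function $n_D^{(1)}$ depends only on the support of $D$, and all three are compatible with pullback. If $D$ and $D'$ are disjoint, then $\min\{\lambda_{D,v},\lambda_{D',v}\}$ is bounded for each $v$. All these bounds are computable from equations for the data. On $\PP^1$, we write $m_a$ and $n_a$ for the functions attached to a point $a$.

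Let $E/K$ be an elliptic curve. At a finite place $v$, let $f_v$ be its conductor exponent, and let $c_4,c_6,\Delta$ come from a model that is minimal at $v$. Put $\delta_v=\ord_v\Delta$. The exponent $f_v$ is bounded in terms of $K_v$ \cite[IV.10.4]{Sil}. Moreover,
\begin{equation}\label{minimal}
0\leq\delta_v-\max\{0,-\ord_vj_E\}=\min\{\delta_v,3\ord_vc_4\}<12\ord_v6+12.
\end{equation}
Indeed, if the last inequality failed, then $c_6^2=c_4^3-1728\Delta$ would allow us to rescale the equation $y^2=x^3-27c_4x-54c_6$ to an integral model whose discriminant has valuation less than $\delta_v$.

Over $\Q$, we have $H_E\asymp\max\{|c_4^3|,\Delta_E\}=\gcd(c_4^3,\Delta_E)\,e^{h(j_E)}$. By \eqref{minimal}, if $E$ is semistable outside a finite set of primes $S$, then
\begin{equation}\label{naive}
\log H_E=h(j_E)+O_S(1).
\end{equation}

\section{Belyi Maps with Prescribed Simple Zeros}\label{belyisec}

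We begin with the map from Belyi's second proof of his theorem \cite{Bel}, taken at consecutive integers. What matters for us is that the exponent at $0$ equals $1$.

\begin{lemma}\label{binomial}
Let $\ell$ be a prime, let $n>1$ be a power of $\ell$, and set
\[
\beta_n(x)=\prod_{i=0}^n(x-i)^{(-1)^i\binom ni}.
\]
Then $\beta_n$ is a Belyi map with a simple zero at $0$, and it sends $\{0,1,\ldots,n,\infty\}$ into $\{0,1,\infty\}$. If $z\in\Q$ and $\ord_\ell z<0$, then $\beta_n(z)\notin\{0,1,\infty\}$.
\end{lemma}

\begin{proof}
The exponents sum to $0$, so $\beta_n(\infty)=1$. Comparing residues gives
\[
\frac{\beta_n'(x)}{\beta_n(x)}=\frac{(-1)^n\,n!}{x(x-1)\cdots(x-n)}.
\]
Hence $\beta_n$ is unramified outside $\{0,\ldots,n,\infty\}$, and the first assertions follow.

Now suppose $\ord_\ell z<0$. Then $\beta_n(z)$ is a product of powers of the numbers $1-i/z\in1+\ell\Z_\ell$, so it is neither $0$ nor $\infty$. Recall that $\sum_i(-1)^i\binom ni i^k=(-1)^nn!\,S(k,n)$, where the Stirling number $S(k,n)$ is an integer, equal to $0$ for $k<n$ and to $1$ for $k=n$. The $\ell$-adic logarithm of $\beta_n(z)$ is therefore
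\[
(-1)^{n+1}n!\sum_{k\geq n}\frac{S(k,n)}{k\,z^k}.
\]
Since $n$ is a power of $\ell$, for $k>n$ we have $\ord_\ell k-\ord_\ell n\leq\log(k/n)/\log 2<k-n$. So the term $k=n$ has strictly smaller valuation than every other term. The logarithm is nonzero, and thus $\beta_n(z)\neq1$.
\end{proof}

Next, we carry out Belyi's reduction to rational branch values while keeping two marked points away from them. One point is kept away in $\R$ and the other in $\Q_\ell$. Arguments of this kind are used to construct noncritical Belyi maps in \cite{Moc1} and \cite{SZ}.

\begin{lemma}\label{line}
Let $B$ be a finite subset of $\PP^1(\Qbar)\setminus\{0,1\}$. There is a Belyi map $\beta\in\Q(x)$ with a simple zero at $1$ such that $\beta(B)\subseteq\{0,1,\infty\}$ and $\beta(0)\notin\{0,1,\infty\}$.
\end{lemma}

\begin{proof}
We may enlarge $B$ so that it is Galois stable and contains $\infty$. Let $m=\#B$, and choose a prime $\ell>m$ such that each finite $b\in B$ is a unit at every prime above $\ell$. For a positive integer $k$, set
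\[
\mu(x)=\left(x-\frac{\ell k}{\ell k+1}\right)^{-1}.
\]
The elements of $\mu(B)$ are integral over $\Z_{(\ell)}$. Since $1\notin B$, they remain bounded in $\mathbb{C}$ as $k\to\infty$. We also have $\mu(1)=\ell k+1$ and $\ord_\ell\mu(0)<0$.

Define monic polynomials $g_m,g_{m-1},\ldots,g_1\in\Q[x]$, with $\deg g_i=i$, by
\[
g_m(x)=\prod_{b\in B}\left(x-\mu(b)\right)\qquad\text{and}\qquad g_{i-1}(x)=\prod_{g_i'(\xi)=0}\left(x-g_i(\xi)\right),
\]
where the roots $\xi$ are counted with multiplicity. The leading coefficient $i$ of $g_i'$ is prime to $\ell$. By descending induction, each $g_i$ lies in $\Z_{(\ell)}[x]$, and its coefficients remain bounded in $\R$ as $k\to\infty$. The same is then true of the monic polynomial $G=g_1\circ\cdots\circ g_m$. Consider the set
\[
B'=\left\{0,\ g_1(0),\ (g_1\circ g_2)(0),\ \ldots,\ (g_1\circ\cdots\circ g_{m-1})(0)\right\}\subseteq\Z_{(\ell)},
\]
which also remains bounded. It contains $G(\mu(B))$, because $g_m$ vanishes on $\mu(B)$. It contains each finite branch value of $G$, by the chain rule and because $g_{i-1}$ vanishes at the finite branch values of $g_i$.

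As $k\to\infty$, the number $y=G(\ell k+1)\in\Z_{(\ell)}$ tends to $+\infty$. Fix $k$ with $y>\max B'$. Choose a positive integer $u$ prime to $\ell$ such that $u(y-b)\in\Z$ for all $b\in B'$, and choose a power $n$ of $\ell$ exceeding all these positive integers. Set
\[
\gamma(x)=u\left(y-G(\mu(x))\right).
\]
The set $\gamma(B)$ and the branch values of $\gamma$ lie in $\{1,\ldots,n,\infty\}$. Since $\gamma(1)=0$ is not a branch value, $\gamma$ has a simple zero at $1$. Since $G\in\Z_{(\ell)}[x]$ is monic, $\ord_\ell\gamma(0)<0$. By Lemma~\ref{binomial}, the map $\beta=\beta_n\circ\gamma$ has the required properties.
\end{proof}

\begin{proposition}\label{belyi}
Let $X/K$ be a curve, and let $D$ and $Z$ be disjoint reduced effective divisors on $X$, possibly zero. There is a Belyi map $\phi:X\to\PP^1$ defined over $K$ which has a simple zero at each point of $D$ and takes none of the values $0,1,\infty$ on $Z$.
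\end{proposition}

\begin{proof}
Choose a line bundle $\mathcal L$ on $X$ such that $\mathcal L(-Z)$ and $\mathcal L(-D)$ are very ample. Since $K$ is infinite, Bertini's theorem gives $s_0\in H^0(X,\mathcal L)$ whose divisor is reduced, contains $Z$, and is disjoint from $D$. It then gives $s_1\in H^0(X,\mathcal L)$ whose divisor is reduced, contains $D$, and is disjoint from the divisor of $s_0$. The function $f=s_0/(s_0+s_1)$ is non-constant, equals $0$ on $Z$, equals $1$ on $D$, and is unramified above $0$ and $1$. Apply Lemma~\ref{line} to the set of branch values of $f$, and take $\phi=\beta\circ f$.
\end{proof}

\section{Vojta's Inequality from Szpiro's Conjecture}\label{vojtasec}

Throughout this section, $C$ denotes the divisor $(0)+(1)+(\infty)$ on $\PP^1$. We apply Szpiro's conjecture to only one family of elliptic curves. Up to twist, its members are the $2$-isogenous quotients of Frey curves used in \cite{Oes}.

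\begin{lemma}\label{family}
Assume either Szpiro's conjecture over $K$ or statement \textup{(a)} of Theorem~\ref{Thm1}. For each $\epsilon>0$, every $t\in K\setminus\{0,1\}$ satisfies
\[
h(t)\leq n_C^{(1)}(t)+\tfrac16\left(m_0(t)+m_1(t)+4m_\infty(t)\right)+\epsilon\,h(t)+O(1).
\]
\end{lemma}

\begin{proof}
Fix a finite set of primes $S$, containing those above $2$, such that the ring of $S$-integers is principal. Write $t=a/b$ with $a$ and $b$ coprime $S$-integers, and let
\[
E:y^2=x^3+(2b-4a)x^2+b^2x.
\]
This model has $c_4=16(16a^2-16ab+b^2)$ and $\Delta=256\,ab^4(a-b)$. No prime outside $S$ divides both, so $E$ is semistable outside $S$. Consequently,
\[
\log N_E\leq n_C^{(1)}(t)+O(1)\leq 3h(t)+O(1).
\]
The rational function
\[
j_E=\frac{16(16t^2-16t+1)^3}{t(t-1)}
\]
has polar divisor $(0)+(1)+4(\infty)$. Hence $h(j_E)=6h(t)+O(1)$, and \eqref{minimal} gives
\[
\log\Delta_E\geq n_0(t)+n_1(t)+4n_\infty(t)+O(1)=6h(t)-m_0(t)-m_1(t)-4m_\infty(t)+O(1).
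\]
Since $\log N_E$ and $h(j_E)$ are both at most $6h(t)+O(1)$, either hypothesis yields $\log\Delta_E\leq6\log N_E+6\epsilon\, h(t)+O(1)$. The lemma follows on dividing by $6$.
\end{proof}

\begin{theorem}\label{forward}
Szpiro's conjecture over $K$ and statement \textup{(a)} each imply statement \textup{(b)}. Both implications are effective.
\end{theorem}

\begin{proof}
Let $s$ be the number of archimedean places of $K$. We construct Belyi maps $\phi_0,\ldots,\phi_s$ on $X$, each with simple zeros along $D$, and write $D+D_i$ for the reduced divisor with support $\phi_i^{-1}(C)$. Namely, $\phi_i$ is given by Proposition~\ref{belyi} with $Z=D_0+\cdots+D_{i-1}$. The divisors $D_0,\ldots,D_s$ are then pairwise disjoint. So there is a constant $M$ such that, for each $v\mid\infty$ and each $P$, at most one index $i$ has $\lambda_{D_i,v}(P)>M$.

The finitely many points of the $D_i$ only affect the implied constant, so let $P\in X(K)$ lie outside $D$ and all the $D_i$. There are $s+1$ indices and $s$ archimedean places. Hence some $i$ satisfies $m_{D_i}(P)\leq sM$. Set $t=\phi_i(P)\in K\setminus\{0,1\}$. The divisors $\phi_i^*(0)-D$, $\phi_i^*(1)$, and $\phi_i^*(\infty)$ are supported on $D_i$, and therefore
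\[
m_0(t)+m_1(t)+4m_\infty(t)=m_D(P)+O(1).
\]
Next,
\[
n_C^{(1)}(t)=n_{D+D_i}^{(1)}(P)+O(1)\leq n_D^{(1)}(P)+h_{D_i}(P)+O(1).
\]
Finally, the Riemann--Hurwitz formula gives the linear equivalence $K_X+D+D_i\sim\phi_i^*(K_{\PP^1}+C)$. Since $K_{\PP^1}+C$ has degree $1$,
\[
h(t)=h_{K_X+D}(P)+h_{D_i}(P)+O(1).
\]
We substitute these three relations into Lemma~\ref{family}. The terms $h_{D_i}(P)$ cancel, and we obtain
\[
h_{K_X+D}(P)\leq n_D^{(1)}(P)+\tfrac16m_D(P)+\epsilon\,h(t)+O(1).
\]
As $A$ is ample, $h(t)\leq M'h_A(P)+O(1)$, where $M'$ depends only on $A$ and the maps $\phi_i$. These maps do not depend on $\epsilon$, so replacing $\epsilon$ by $\epsilon/M'$ gives \eqref{vojta}.

Each choice in Section~\ref{belyisec} can be made by a terminating search, and the height comparisons are effective. The only other constant in the argument is the one in the hypothesis.
\end{proof}

The next result completes the proof of Theorem~\ref{Thm1}.

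\begin{proposition}
Statement \textup{(b)} implies statement \textup{(a)}.
\end{proposition}

\begin{proof}
For $v\nmid6$, Tate's algorithm \cite[IV.9]{Sil} gives the following possibilities. If $\ord_vj_E=-k<0$, then $(\delta_v,f_v)$ is $(k,1)$ or $(k+6,2)$. If $\ord_vj_E\geq0$, then either $\delta_v=f_v=0$, or $\delta_v\leq10$ and $f_v=2$. Together with \eqref{minimal}, this proves (a) when $j_E=0$ or $1728$.

Now let $j=j_E\neq0,1728$, and apply (b) to $D=(0)+(1728)+(\infty)$ on $\PP^1$. Since $m_a+n_a=h+O(1)$ and $m_a\geq0$,
\begin{equation}\label{jline}
2n_0(j)+3n_{1728}(j)+n_\infty(j)\leq 6h(j)-m_D(j)+O(1)\leq6n_D^{(1)}(j)+6\epsilon\,h(j)+O(1).
\end{equation}
For a finite place $v$, let $a$, $b$, and $k$ be the positive parts of $\ord_vj$, $\ord_v(j-1728)$, and $-\ord_vj$. Put $\chi=\min\{1,a+b+k\}$. We claim that if $v\nmid6$, then
\begin{equation}\label{local}
\delta_v-6f_v\leq2a+3b+k-6\chi.
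\end{equation}
At most one of $a,b,k$ is positive. From $j=c_4^3/\Delta$ and $j-1728=c_6^2/\Delta$, we have $a\equiv-\delta_v \pmod 3$ if $a>0$, and $b\equiv\delta_v\pmod 2$ if $b>0$.

\textbf{Case 1.} Suppose $k>0$. Then both sides of \eqref{local} equal $k-6$.

\textbf{Case 2.} Suppose $\delta_v=f_v=0$. Then $3\mid a$ and $2\mid b$, so the right side is nonnegative.

\textbf{Case 3.} Suppose $k=0$ and $f_v=2$. The left side is at most $-2$, and the right side is at least $-2$ unless $a=1$ or $b=1$. If $a=1$, then $\delta_v\leq8$. If $b=1$, then $\delta_v\leq9$. In each case \eqref{local} holds.

For $v\mid6$, inequality \eqref{local} holds up to a bounded error by \eqref{minimal}. We multiply by $\log q_v$, sum over $v$, and use \eqref{jline} to obtain $\log\Delta_E-6\log N_E\leq6\epsilon\,h(j)+O(1)$.
\end{proof}

\section{Rational Points and Squarefree Values}\label{appsec}

We now deduce Corollary~\ref{Cor2}. Parts (2) and (3) use Granville's device of multiplying together translates of a polynomial \cite{Gra}, which tolerates the extra term in \eqref{vojta}.

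\begin{proof}[Proof of Corollary~\ref{Cor2}]
If $X$ has genus at least $2$, then $K_X$ is ample. Taking $D=0$, $A=K_X$, and $\epsilon=\frac12$ in \eqref{vojta} bounds $h_{K_X}$ on $X(K)$ by a computable constant.

For (1), let $D$ be the divisor of $F$ on $\PP^1_\Q$, and let $P=(a:b)$. Up to $O(1)$, we have
\[
h_{K_{\PP^1}+D}(P)=(d-2)\log H,\qquad n_D^{(1)}(P)=\log\rad F(a,b),\qquad m_D(P)=\log\frac{H^d}{|F(a,b)|}.
\]
So (1) is a restatement of \eqref{vojta}.

Let $g\in\Z[x]$ have degree $d\geq1$ and distinct roots. Applying (1) to the form $y^{d+1}g(x/y)$ at $(n,1)$ shows that, for $n\geq1$ with $g(n)\neq0$,
\begin{equation}\label{powerful}
\frac{|g(n)|}{\rad g(n)}\ll_{g,\epsilon}|g(n)|^{5/6}\,n^{2+\epsilon-5(d+1)/6}\ll_g n^{7/6+\epsilon}.
\end{equation}

For (2), we count the integers $n\leq x$. Fix a large number $z$. Those $n$ with $p^2\nmid f(n)$ for all $p\leq z$ have density $\prod_{p\leq z}(1-\omega_f(p^2)p^{-2})$. Since $\omega_f(p^2)\leq\deg f$ for $p>z$, the primes $z<p\leq x$ remove $O_f(x/z+x/\log x)$ further integers. Call $n$ \textit{exceptional} if $p^2\mid f(n)$ for some prime $p>x$. It remains to show that $o(x)$ integers $n\leq x$ are exceptional.

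Choose $M\geq1$ such that no two roots of $f$ differ by a nonzero multiple of $M$. For fixed $k\geq2$, the polynomial $g(X)=\prod_{i=0}^{k-1}f(X+iM)$ has distinct roots. Suppose that $n\leq x$, that $g(n)\neq0$, and that two of $n,n+M,\ldots,n+(k-1)M$ are exceptional. Then $|g(n)|/\rad g(n)>x^2$, which contradicts \eqref{powerful} for large $x$. So at most $x/k+O_{f,k}(1)$ integers $n\leq x$ are exceptional. As $k$ is arbitrary, (2) follows.

For (3), we may assume $\epsilon<1$. Put $y=x^\epsilon$. Since $\sum_pp^{-2}<\frac12$, at most $(\frac12+o(1))y$ integers in $[x,x+y]$ are divisible by the square of a prime $p\leq y$. Fix $k>8/\epsilon$, and apply \eqref{powerful} to $g(X)=X(X+1)\cdots(X+k-1)$. For large $x$, among any $k$ consecutive integers in the interval, at most $2/\epsilon$ are divisible by the square of a prime $p>y$. These account for at most $(\frac14+o(1))y$ integers, so a squarefree integer remains.
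\end{proof}

\section{Limit Points of the Modified Szpiro Ratio}\label{limitsec}

If the closure $\overline{R_T}$ contains an interval of positive length, then so does $L_T$, with the same endpoints. It therefore suffices to find enough points of $\overline{R_T}$. For Theorem~\ref{Thm3}, we specialize families of elliptic curves at $S$-units. At such points, \eqref{vojta} determines the conductor up to a negligible factor.

\begin{proposition}\label{specialize}
Assume Szpiro's conjecture over $\Q$. Let $\mathcal E$ be an elliptic curve over $\Q(x)$ with torsion subgroup $T$. Suppose that $\mathcal E$ is semistable at every point of $\Qbar^\times$ and has bad reduction at exactly $\rho\geq1$ of them. Then $(\deg j_{\mathcal E})/\rho\in\overline{R_T}$.
\end{proposition}

\begin{proof}
Let $D$ be the sum of these $\rho$ points, and let $U$ be the complement of $D+(0)+(\infty)$ in $\PP^1$. Then $\mathcal E$ extends to an elliptic scheme over $U$. By Mazur's theorem, $2520$ kills the rational torsion of each fiber above $U(\Q)$. It also kills $T$, which injects into each such fiber. So the connected components of degree $1$ of the finite \'etale cover $\mathcal E[2520]\to U$ correspond to the elements of $T$.

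By Hilbert's irreducibility theorem, there is $c\in U(\Q)$ such that, for every connected component $Y$ of this cover, the fiber $Y_c$ is the spectrum of a field. Suppose $Y$ has degree greater than $1$. A transitive permutation group of degree greater than $1$ has an element without fixed points, so Chebotarev's theorem gives a prime $p\geq5$ with $Y_c(\Q_p)=\emptyset$. The image of $Y(\Q_p)$ in $U(\Q_p)$ is closed because $Y\to U$ is finite. Hence $Y_u(\Q_p)=\emptyset$ for all $u$ that are $p$-adically close to $c$.

By Dirichlet's approximation theorem, there are positive multiples $a_n,b_n$ of $n!$ such that $2^{a_n}3^{-b_n}\to1$ in $\R$. Set $u_n=c\,2^{a_n}3^{-b_n}$. Then $h(u_n)\to\infty$, while $u_n\to c$ in $\R$ and in $\Q_p$ for each $p\geq5$. For large $n$, the fiber $E_n$ of $\mathcal E$ at $u_n$ is therefore an elliptic curve with $E_n(\Q)_{\tors}\cong T$.

Choose a short Weierstrass model of $\mathcal E$ with coefficients $A,B\in\Z[x]$ that is minimal over $\Q[x]$. By semistability, $A$ and $B$ have no common nonzero root. So the ideal $(A,B)$ of $\Z[x]$ contains $Rx^k$ for some integers $R\neq0$ and $k\geq0$. Let $S$ consist of the primes dividing $6R$ and the primes at which $c$ is not a unit. For $p\notin S$, the number $u_n$ is a $p$-adic unit, and $A(u_n)$ and $B(u_n)$ are not both divisible by $p$. Thus $E_n$ is semistable at $p$, and it has bad reduction there exactly when $p$ divides $4A(u_n)^3+27B(u_n)^2$. With \eqref{naive}, this gives
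\[
\log N_{E_n}=n_D^{(1)}(u_n)+O(1)\qquad\text{and}\qquad\log H_{E_n}=(\deg j_{\mathcal E})\,h(u_n)+O(1).
\]

Now apply \eqref{vojta} to $D+(0)+(\infty)$. The proximity term is bounded because $u_n\to c\in U(\R)$. The points $0$ and $\infty$ contribute $O(1)$ to the truncated counting function because $u_n$ is an $S$-unit. So for each $\epsilon>0$,
\[
(\rho-\epsilon)\,h(u_n)+O(1)\leq n_D^{(1)}(u_n)\leq\rho\,h(u_n)+O(1).
\]
We conclude that $\sigma_m(E_n)\to(\deg j_{\mathcal E})/\rho$.
\end{proof}

We apply this to pullbacks of the curves $\mathcal F/\Q(t)$ in Table~\ref{families}. There $E_T(a,b)$ is the model of \cite[Table 1]{Bar}, which is a homogeneous form of Kubert's universal family \cite{Kub}. Each $\mathcal F$ is semistable on the affine line and multiplicative at $t=0$. We write $d$ for the degree of its $j$-invariant and $\rho_0$ for its number of bad points in $\Qbar^\times$. At $t=\infty$, it becomes semistable after a base change with ramification index $e$. We put $\kappa=1$ if the resulting reduction is multiplicative, and $\kappa=0$ if it is good.

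\begin{table}[ht]
\caption{The Families $\mathcal F$. For $T=C_2\times C_6$, use $E_T(1,1+t)$ in place of $E_T(1,t)$.}\label{families}
\[
{\renewcommand{\arraystretch}{1.2}
\begin{array}{ccccccc}\hline
T&\mathcal F&d&\rho_0&e&\kappa&I_{\mathcal F}\\\hline
C_3&y^2+xy+ty=x^3&4&1&3&0&[2,4]\\\hline
C_3&y^2+3(1+t)xy+(1+3t+3t^2)y=x^3&12&2&1&1&[3,6]\\\hline
C_4&y^2+xy-ty=x^3-tx^2&6&1&2&1&[12/5,6]\\\hline
C_5,C_6,C_2\times C_4&E_T(1,t)&12&2&1&1&[3,6]\\\hline
C_7,C_8,C_2\times C_6&E_T(1,t)&24&4&1&1&[4,6]\\\hline
C_9,C_{10}&E_T(1,t)&36&6&1&1&[9/2,6]\\\hline
C_{12},C_2\times C_8&E_T(1,t)&48&8&1&1&[24/5,6]\\\hline
\end{array}}
\]
\end{table}

For the first three rows, these data follow from the respective pairs $(c_4,\Delta)$:
\begin{gather*}
\left(1-24t,\ t^3(1-27t)\right),\qquad\left(9(1+t)\left((1+t)^3+8t^3\right),\ 27t^3(1+3t+3t^2)^3\right),\\
\left(1+16t+16t^2,\ t^4(1+16t)\right).
\end{gather*}
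In the other rows, $\mathcal F$ is the universal curve over a modular curve of genus $0$ with no elliptic points or irregular cusps. It is therefore semistable, and its bad fibers lie over the cusps \cite{Shi}. These are the $\rho_0+2$ zeros of the form $\delta_T$ in \cite[Table 2]{Bar}, and they include $t=0$ and $t=\infty$. The genus formula gives $d=6\rho_0$.

In every row, $\mathcal F(\Q(t))_{\tors}\cong T$. Indeed, this group contains $T$, and $\mathcal F$ has a rational specialization with torsion subgroup exactly $T$. In the second row, take $t=-1$. In the others, this holds because the family is universal \cite[Proposition 1.2]{Bar}. The last column of the table records the interval
\[
I_{\mathcal F}=\left[\frac{d}{\rho_0+1+\kappa/e},\ \frac d{\rho_0}\right].
\]

\begin{proof}[Proof of Theorem~\ref{Thm3}]
The groups $C_1$, $C_2$, and $C_2\times C_2$ are covered by Theorem~\ref{Thm4}, whose proof below is independent of this one. For each other $T$, the intervals $I_{\mathcal F}$ cover $[l_T,6]$. So it suffices to show that $I_{\mathcal F}\subseteq\overline{R_T}$.

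Let $m,n\geq1$. Choose $g,k\in\Q[x]$ of degrees $en$ and $n$ such that $xg(x)k(x)$ has distinct roots, and set
\[
\psi(x)=\lambda\,\frac{x^mg(x)}{k(x)^e}.
\]
This map has degree $m+en$ and fixes $0$ and $\infty$. Choose $\lambda\in\Q^\times$ so that $\psi$ is unramified above the $\rho_0$ bad points of $\mathcal F$ in $\Qbar^\times$. This excludes only finitely many $\lambda$. Let $\mathcal E$ be the pullback of $\mathcal F$ by $t=\psi(x)$. Then $\mathcal E$ is semistable on $\Qbar^\times$, its $j$-invariant has degree $d(m+en)$, and its number of bad points in $\Qbar^\times$ is
\[
\rho=\rho_0(m+en)+en+\kappa n.
\]

We claim that $\mathcal E$ has torsion subgroup $T$. The coordinates of a torsion point of $\mathcal E$ generate a field $L$ with $\Q(t)\subseteq L\subseteq\Q(x)$. This corresponds to a geometrically connected cover of the $t$-line through which $\psi$ factors. The cover is unramified where $\mathcal F$ has good reduction. By the choice of $\lambda$, it is then unramified outside $\{0,\infty\}$, and hence totally ramified above $0$. But $\psi$ has a simple zero at each root of $g$. So $L=\Q(t)$, which proves the claim.

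By Proposition~\ref{specialize}, $\overline{R_T}$ contains
\[
\frac{d(m+en)}{\rho}=\frac{d}{\rho_0+(1+\kappa/e)\theta}\qquad\text{where}\qquad\theta=\frac{en}{m+en}.
\]
As $m$ and $n$ vary, $\theta$ takes every rational value in $(0,1)$. Hence $I_{\mathcal F}\subseteq\overline{R_T}$.
\end{proof}

It remains to prove Theorem~\ref{Thm4}. Szpiro's conjecture was used above only to bound conductors from below. Quadratic twisting makes this unnecessary: it moves $\sigma_m$ toward $3$ by a controlled amount, whether or not we know the conductor of the curve being twisted.

\begin{lemma}\label{twist}
Let $T$ be $C_1$, $C_2$, or $C_2\times C_2$. Let $E_n/\Q$ be elliptic curves with $E_n(\Q)[2]\cong T$, $H_{E_n}\to\infty$, and $\sigma_m(E_n)\to s\in[1,\infty]$. Then $\overline{R_T}$ contains every number strictly between $3$ and $s$.
\end{lemma}

\begin{proof}
Fix $\tau>0$. Since $N_{E_n}\leq H_{E_n}$, at most $1/\tau$ primes exceeding $H_{E_n}^\tau$ divide $N_{E_n}$. So for large $n$, there is a prime $p>7$ with
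\[
p\equiv1\pmod 4,\qquad p\nmid N_{E_n},\qquad H_{E_n}^\tau<p<2H_{E_n}^\tau.
\]
Let $E_n'$ be the quadratic twist of $E_n$ by $p$. The twist is unramified at each prime other than $p$, and $E_n'$ has Kodaira type $\mathrm I_0^*$ at $p$. Thus $N_{E_n'}=p^2N_{E_n}$ and $\Delta_{E_n'}=p^6\Delta_{E_n}$. Since $H_E=\Delta_E\max\{|j_E|,|j_E-1728|\}$, we also have $H_{E_n'}=p^6H_{E_n}$. Therefore
\[
\sigma_m(E_n')\to\frac{1+6\tau}{s^{-1}+2\tau}.
\]
As $\tau$ ranges over $(0,\infty)$, this limit takes every value strictly between $3$ and $s$.

The group $E_n'(\Q_p)$ is an extension of a subgroup of $C_2\times C_2$ by a pro-$p$ group, and $E_n'(\Q)$ has no $p$-torsion by Mazur's theorem. So $E_n'(\Q)_{\tors}$ is killed by $2$. Twisting does not change the Galois module $E_n[2]$, and hence $E_n'(\Q)_{\tors}\cong T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm4}]
By \cite[Theorem 4.3]{Bar}, there are curves $E_n$ with $T\hookrightarrow E_n(\Q)$, $H_{E_n}\to\infty$, and $\sigma_m(E_n)\to l_T$. Since $l_{C_1}<l_{C_2}<l_{C_2\times C_2}$, the lower bounds of \cite[Theorem 4.1]{Bar} force $E_n(\Q)[2]\cong T$ for large $n$. Lemma~\ref{twist} gives $[l_T,3]\subseteq L_T$.

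Next, let $t=2^n$ with $n\geq1$, and let $E_n$ be as given below, where $d$ is the degree of its $j$-invariant as a function of $t$.
\[
{\renewcommand{\arraystretch}{1.2}
\begin{array}{ccccc}\hline
T&E_n&c_4&\Delta&d\\\hline
C_1&y^2+(1-t)xy-ty=x^3-tx^2&t^4-12t^3+14t^2+12t+1&t^5(t^2-11t-1)&12\\\hline
C_2&y^2=x^3+(2-4t)x^2+x&16(16t^2-16t+1)&256t(t-1)&6\\\hline
C_2\times C_2&y^2=x(x-1)(x-t)&16(t^2-t+1)&16t^2(t-1)^2&6\\\hline
\end{array}}
\]
In each row, $E_n(\Q)[2]\cong T$. This is clear in the third row. In the second, it holds because $t(t-1)$ is not a square. In the first, $(0,0)$ has order $5$ and $E_n$ has good reduction at $3$. A rational point of order $2$ would give $10\mid\#E_n(\mathbb F_3)$, whereas $\#E_n(\mathbb F_3)\leq7$.

The polynomials $c_4$ and $\Delta$ are coprime, so the $E_n$ are semistable outside a fixed finite set of primes. By \eqref{naive}, and because $t$ is a power of $2$,
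\[
\log H_{E_n}=d\log t+O(1)\qquad\text{and}\qquad\log N_{E_n}\leq\frac d6\log t+O(1).
\]
Along a subsequence, $\sigma_m(E_n)$ therefore tends to a limit in $[6,\infty]$. Lemma~\ref{twist} gives $[3,6]\subseteq L_T$.

Finally, let $s_T\in[6,\infty]$ be the upper limit of $\sigma_m(E)$ as $H_E\to\infty$ through curves with torsion subgroup $T$. Only finitely many curves have $H_E$ below a given bound, so $L_T\subseteq[l_T,s_T]$. Applying Lemma~\ref{twist} to a sequence that attains $s_T$ gives $(3,s_T)\subseteq L_T$. Since $L_T$ is closed, $L_T=[l_T,s_T]\cap\R$.
\end{proof}

\end{document}
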